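\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Subalgebras with factorization in separable $C^*$-algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed unital subalgebra $\A$ of a separable unital $C^*$-algebra $\B$ has factorization if and only if $\A+\A^*=\B$. The weak closure of such an algebra in any irreducible representation is block upper triangular, with a bound on the number of blocks. If $\B$ is of type I, or if $\A\cap\A^*$ is nuclear, then $\A$ has factorization exactly when $\A^{**}$ is block upper triangular in $\B^{**}$. This contains theorems of Gorin, of Hoffman and Wermer, and of Juschenko.
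\end{abstract}

\section{Introduction}

Throughout, $\B$ is a unital $C^*$-algebra and $\A$ is a norm closed subalgebra containing the unit. We write $\A^{-1}$ for the group of invertible elements of $\A$, and $\D=\A\cap\A^*$ for its \textit{diagonal}. As in \cite{BL}, $\A$ has \textit{factorization} in $\B$ if every positive invertible element of $\B$ equals $a^*a$ for some $a\in\A^{-1}$. If such products are only dense among the positive invertible elements, $\A$ is called \textit{logmodular}. In finite dimensions the two notions agree. The classical examples are the triangular matrices and $H^\infty\subset L^\infty(\mathbb{T})$.

Which subalgebras have factorization? K. Juschenko \cite{Ju}, confirming a conjecture of V. Paulsen and M. Raghupathi \cite{PR}, showed that in $M_n(\mathbb{C})$ they are the algebras of block upper triangular matrices. B. V. R. Bhat and M. Kumar \cite{BK} extended this to all finite dimensional $C^*$-algebras and asked how much of it remains true in infinite dimensions. Their results concern subalgebras of von Neumann algebras. For instance, using a theorem of D. Larson \cite{La}, they show that a reflexive algebra with factorization on a separable Hilbert space is the algebra of a countable nest. Weakly closed algebras with partial factorization are studied by F. Jia and G. Ji \cite{JJ}. For infinite dimensional separable $C^*$-algebras, the only case known to us is the commutative one. There E. Gorin \cite{Go} proved that factorization forces $\A=\B$, by reduction to the theorem of K. Hoffman and J. Wermer \cite{HW} that $\A+\A^*=C(X)$ implies $\A=C(X)$.

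In Theorem \ref{main} we characterize factorization in every separable $C^*$-algebra: it holds if and only if $\A+\A^*=\B$, with no closure taken. We then show that this equality makes $\A$ block upper triangular in every semifinite representation of $\B$. When $\B$ is of type I or $\D$ is nuclear, the same is true in $\B^{**}$, and this describes $\A$ completely. We have not been able to remove these last hypotheses. What remains undecided is the form of $\A^{**}$ on the type III summand of $\B^{**}$ when $\D$ is not nuclear.

Parts of the proof resemble the argument of \cite{Ju}. There one factors positive matrices that degenerate to singular ones and obtains rank one elements of $\A$ in the limit. These are treated as the edges of a transitive graph, in which a cycle produces a projection. In our setting the limit need not exist and the graph is infinite. However, a degenerating family of factorizations still turns any non-zero power of an element into an almost isometric path (Lemma \ref{path}). Paths that cannot be retraced have bounded length (Lemma \ref{triangular}), and cycles again produce projections (Lemma \ref{cycle}). Three ideas are borrowed from elsewhere. The elements that we factor are those of G.-C. Rota's similarity theorem \cite{Ro}. The use of analytic functions with bounded imaginary part and large real part goes back to \cite{HW}. The passage from irreducible representations to arbitrary ones by a conditional expectation is modelled on S. Sakai's work on the Stone--Weierstrass problem \cite{Sa}.

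Our notation is as follows. The spectral radius of $a$ is $r(a)$, and $\A^{**}$ is identified with the weak$^*$ closure of $\A$ in $\B^{**}$. A subalgebra of a von Neumann algebra $\mathcal{M}$ is \textit{block upper triangular with $N$ blocks} if it equals
$$\{x\in\mathcal{M}: xp_j=p_jxp_j \text{ for all } j\}$$
for some projections $0=p_0\leq p_1\leq\ldots\leq p_N=1$ in $\mathcal{M}$. Repetitions are allowed.

\section{The structure of subalgebras with factorization.}

We reach the main theorem through a series of lemmas. Say that $\A$ \textit{fills} $\B$ with constant $K$ if every selfadjoint $y\in\B$ equals $\re a$ for some $a\in\A$ with $\|a\|\leq K\|y\|$. By the open mapping theorem, $\A+\A^*=\B$ if and only if $\A$ fills $\B$ with some constant.

\begin{lemma}\label{effros}
If $\B$ is separable and $\A$ has factorization in $\B$, then $\A+\A^*=\B$.
\end{lemma}
\begin{proof}
We use the theorem of Effros \cite{Ef}: the orbit maps of a continuous transitive action of a Polish group on a Polish space are open. The Polish group $\A^{-1}$ acts transitively on the positive invertible elements of $\B$ by $x\mapsto a^*xa$. So there is $0<\delta\leq 1/100$ such that for every selfadjoint $y$ with $\|y\|=\delta$ we can write
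$$e^{2y}=a^*a,\qquad a\in\A,\quad \|a-1\|<1/20 .$$
The element $u=ae^{-y}$ is unitary and $\|u-1\|<1/10$. Since $a-u=u(e^y-1)$, we have $\|a-u\|\leq 1.01\,\delta$ and $\|a-u-y\|\leq\delta/8$.

On the ball of radius $1/10$ around $1$, the power series of the logarithm gives
$$\|\log a-\log u-(a-u)\|\leq\|a-u\|/9 .$$
Hence $\|\log a-\log u-y\|\leq\delta/4$. Now $\log u$ is skew-adjoint, $\log a\in\A$ and $\|\log a\|\leq 1$. After scaling, every selfadjoint $y$ lies within $\|y\|/4$ of $\re c$ for some $c\in\A$ with $\|c\|\leq\|y\|/\delta$. Apply this repeatedly to the remainders and sum the resulting series.
\end{proof}

\begin{lemma}\label{graves}
If $\A+\A^*=\B$, then $\A$ has factorization in $\B$.
\end{lemma}
\begin{proof}
The map $a\mapsto a^*a$ from $\A$ to the selfadjoint part of $\B$ is continuously differentiable. Its derivative at $1$ is $c\mapsto 2\re c$, which is onto. By Graves' theorem \cite{Gr}, such a map sends neighbourhoods of the point to neighbourhoods of its image. So there is $\delta>0$ such that every selfadjoint element within $\delta$ of $1$ equals $c^*c$ for some $c\in\A^{-1}$.

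Let $x$ be positive and invertible, and choose $m$ with $\|x^{1/m}-1\|<\delta$. Suppose that $x^{k/m}=a^*a$ with $a\in\A^{-1}$, as is the case for $k=0$. Then $u=ax^{-k/(2m)}$ is unitary, so $ux^{1/m}u^*=c^*c$ for some $c\in\A^{-1}$. It follows that $(ca)^*(ca)=x^{(k+1)/m}$. After $m$ steps we have factored $x$.
\end{proof}

From here until Theorem \ref{vN} we assume that $\A$ fills $\B$ with constant $K$. Separability is not assumed. Given $a\in\A$, choose $a'\in\A$ with $\re a'=\im a$ and $\|a'\|\leq K\|\im a\|$. Then $h=a-ia'$ is selfadjoint. Thus for every $a\in\A$ there is $h\in\D$ with
\begin{equation}\label{dist}
\|a-h\|\leq K\|\im a\| .
\end{equation}
We will apply this to the polynomials $f_n(\zeta)=\sum_{j=1}^n\zeta^j/j$. Recall that $|\sum_{j=1}^n\frac{\sin jt}{j}|\leq 2$ for all $n$ and $t$. Passing to a unitary dilation, we get $\|\im f_n(b)\|\leq 2$ for every contraction $b$. So for every contraction $b\in\A$ and every $n$ there is $h\in\D$ with
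\begin{equation}\label{poly}
\|f_n(b)-h\|\leq 2K .
\end{equation}

\begin{lemma}\label{permanence}
\begin{enumerate}
\item If $e\in\D$ is a projection, then $e\A e$ fills $e\B e$ with constant $K$, and its diagonal is $e\D e$.
\item If $\pi$ is a unital representation of $\B$, then the weak$^*$ closure of $\pi(\A)$ fills $\pi(\B)''$ with constant $K$. In particular $\A^{**}$ fills $\B^{**}$.
\item The diagonal of $\A^{**}$ is $\D^{**}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is clear. The second follows from Kaplansky's density theorem and the weak$^*$ compactness of balls.

For the third, let $x\in\A^{**}$ be selfadjoint and let $V$ be a convex weak$^*$ neighbourhood of $x$. The convex set $\{\im a:a\in V\cap\A\}\subseteq\B$ has $0$ in its weak closure, hence in its norm closure. By (\ref{dist}), $V\cap\A$ contains elements arbitrarily close to $\D$ in norm. As $V$ was arbitrary, $x\in\D^{**}$.
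\end{proof}

In the next lemma we factor a degenerating family of positive elements.

\begin{lemma}\label{path}
Let $a\in\A$. For every $t>r(a)$ there is $c_t\in\A^{-1}$ such that $b_t=t^{-1}c_tac_t^{-1}$ is a contraction. These can be chosen so that, whenever $a^n\neq 0$, we have $\|b_t^n\|\to 1$ as $t$ decreases to $r(a)$.
\end{lemma}
\begin{proof}
By Lemma \ref{graves} there is $c_t\in\A^{-1}$ with
$$c_t^*c_t=x_t:=\sum_{l=0}^{\infty}t^{-2l}(a^l)^*a^l .$$
For every $n\geq1$,
$$c_t^*\big(1-(b_t^n)^*b_t^n\big)c_t=x_t-t^{-2n}(a^n)^*x_ta^n=\sum_{l=0}^{n-1}t^{-2l}(a^l)^*a^l=:s_t .$$
The case $n=1$ shows that $b_t$ is a contraction.

If $r(a)>0$, then $\|b_t^n\|\geq(r(a)/t)^n\to1$. Let $r(a)=0$ and $a^n\neq0$. The identity above gives $(1-\|b_t^n\|^2)\,x_t\leq s_t$. As $t\to0$ we have $\|s_t\|=O(t^{-2n+2})$, whereas $\|x_t\|\geq t^{-2n}\|a^n\|^2$. Hence $\|b_t^n\|\to1$.
\end{proof}

Let $n(K)$ be the least integer $n$ with $\log(n+1)>4K+1$, and put $N(K)=2^{n(K)}$.

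\begin{lemma}\label{triangular}
Let $\B$ be a von Neumann algebra on $\h$. Suppose that there is a contractive homomorphism $\Phi:\A\to\D$ which is the identity on $\D$. Then $\A$ is block upper triangular with $N(K)$ blocks.
\end{lemma}
\begin{proof}
Write $n=n(K)$, $N=N(K)$ and $\R=\ker\Phi$, so that $\A=\D+\R$. We first show that $a^n=0$ for every $a\in\R$.

Let $b\in\R$ be a contraction and $|\lambda|=1$. Take $h\in\D$ with $\|f_n(\lambda b)-h\|\leq2K$, by (\ref{poly}). Since $\Phi(f_n(\lambda b))=0$, we get $\|h\|\leq2K$. Therefore $\|f_n(\lambda b)\|\leq4K$.

For a unit vector $\xi\in\h$ put $v(\lambda)=\sum_{k=0}^n\lambda^kb^k\xi$. With respect to the normalized measure on the circle, $\int\|v(\lambda)\|^2\,d\lambda\leq n+1$ and
$$\int\langle f_n(\lambda b)v(\lambda),v(\lambda)\rangle\,d\lambda=\sum_{j=1}^n\frac1j\sum_{k=0}^{n-j}\|b^{j+k}\xi\|^2\geq\|b^n\xi\|^2\sum_{j=1}^n\frac{n+1-j}{j}.$$
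Dividing by $n+1$ and taking the supremum over $\xi$, we obtain
$$4K\geq\|b^n\|^2\,(\log(n+1)-1).$$
If $a\in\R$ and $a^n\neq0$, then the contractions $b_t$ of Lemma \ref{path} lie in the ideal $\R$, and $\|b_t^n\|\to1$. This contradicts the choice of $n$.

By the Nagata--Higman theorem \cite{Hi}, a complex algebra that satisfies the identity $a^n=0$ is nilpotent of index at most $2^n$. Thus $\R^N=0$. For $0\leq j<N$ let $p_j$ be the projection onto the closed span of $\R^{N-j}\h$, and let $p_N=1$. These projections increase from $p_0=0$. They commute with $\B'$, so they belong to $\B$. Their ranges are invariant under $\A$, and $sp_j=p_{j-1}sp_j$ for $s\in\R$ and $j\geq1$.

Conversely, let $x\in\B$ leave the range of every $p_j$ invariant. Since $\B=\A+\R^*$, we can write $x=a+s^*$ with $a\in\A$ and $s\in\R$. Both $s$ and $s^*=x-a$ leave these ranges invariant, so $s$ commutes with every $p_j$. Then $s(p_j-p_{j-1})=(p_j-p_{j-1})sp_j=0$ for all $j\geq1$. Hence $s=0$ and $x\in\A$.
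\end{proof}

It remains to find $\Phi$. We begin with the case of a trivial diagonal.

\begin{lemma}\label{scalar}
If $\B$ is a von Neumann algebra and $\D=\mathbb{C}1$, then $\B=\mathbb{C}1$.
\end{lemma}
\begin{proof}
Suppose that the spectrum in $\A$ of some element $a$ has more than one point. After scaling, we may assume that $r(a)=1$ and that the spectrum contains $1$ and some $\mu\neq1$. Let $b_t$, $t>1$, be the contractions of Lemma \ref{path}. The spectrum of $f_n(b_t)$ contains $f_n(1/t)$ and $f_n(\mu/t)$. By (\ref{poly}) it lies in a disc of radius $2K$. Letting $t\to1$ we get $|f_n(1)-f_n(\mu)|\leq4K$ for all $n$. This is impossible, because $f_n(1)\to\infty$ while $f_n(\mu)$ converges.

So the spectrum of every element of $\A$ is a single point. Consider a simple left $\A$-module. If its dimension were at least two, Jacobson's density theorem would give an element of $\A$ with eigenvalues $0$ and $1$ on it. Hence the module is one dimensional, and $\A$ has a character. By Lemma \ref{triangular}, $\A$ is block upper triangular. The projections $p_j$ then belong to $\A$, hence to $\D$, so each is $0$ or $1$. Therefore $\B=\A=\D$.
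\end{proof}

Now regard the minimal projections of the diagonal as vertices, and the rank one elements of $\A$ as edges. The following lemma says that a path which leaves a type I summand of $\D$ never returns to it.

\begin{lemma}\label{cycle}
Let $\B$ be a von Neumann algebra and let $\A$ be weak$^*$ closed. Let $z$ be a central projection of $\D$ such that $z\D$ is a factor of type I. Then $z\B z=z\D$, and the map $a\mapsto zaz$ is multiplicative on $\A$.
\end{lemma}
\begin{proof}
Let $(e_{ij})$ be a system of matrix units for $z\D$, and put $e=e_{11}$. By Lemma \ref{permanence}(1) and Lemma \ref{scalar}, $e\B e=\mathbb{C}e$. Hence $e_{ii}\B e_{jj}=\mathbb{C}e_{ij}$, and $z\B z=z\D$.

Put $z'=1-z$. We must show that $zaz'bz=0$ for $a,b\in\A$. If not, then $e_{1i}az'be_{j1}$ is a non-zero multiple of $e$ for some $i,j$. So there are
$$v\in z'\A e,\qquad w\in e\A z',\qquad wv=e .$$
The element $q=vw$ is an idempotent in $z'\A z'$. Let
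$$x=q^*q+(z'-q)^*(z'-q).$$
Then $x$ is positive and invertible in $z'\B z'$, and $xq=q^*x$. By Lemma \ref{permanence}(1) and Lemma \ref{graves}, $x=c^*c$ with $c$ invertible in $z'\A z'$. The relation $xq=q^*x$ says that $cqc^{-1}$ is selfadjoint. Replacing $v$ by $cv$ and $w$ by $wc^{-1}$, we may therefore assume that $vw$ is a projection.

Since $e\B e=\mathbb{C}e$, we have $v^*v=\gamma e$ for a scalar $\gamma$. Taking adjoints in $v=(vw)v$ gives
$$v^*=v^*vw=\gamma w\in\A .$$
Thus $v\in\D$. But $v=z'vz$ and $z$ is central in $\D$, so $v=0$. This contradicts $wv=e$.
\end{proof}

\begin{lemma}\label{expectation}
Every conditional expectation $E$ of $\B$ onto $\D$ is multiplicative on $\A$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an irreducible representation of $\D$ and let $z\in\D^{**}$ be its central cover, so that $z\D^{**}$ is a factor of type I. By Lemma \ref{permanence} we may apply Lemma \ref{cycle} to $\A^{**}\subseteq\B^{**}$. The map $E^{**}$ is a conditional expectation onto $\D^{**}$, and $zxz\in\D^{**}$ for every $x\in\B$. Hence
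$$zE(x)=E^{**}(zxz)=zxz .$$
It follows that $z\big(E(ab)-E(a)E(b)\big)=0$ for $a,b\in\A$. In other words, $E(ab)-E(a)E(b)$ lies in the kernel of $\sigma$. Since $\sigma$ was arbitrary, this element is zero.
\end{proof}

Together the lemmas give a non-commutative form of the Hoffman--Wermer theorem.

\begin{theorem}\label{vN}
Let $\A$ be a weak$^*$ closed subalgebra which fills a von Neumann algebra $\B$ with constant $K$. If $\B$ is semifinite, or if $\D$ is injective, then $\A$ is block upper triangular with $N(K)$ blocks.
\end{theorem}
\begin{proof}
By Lemmas \ref{expectation} and \ref{triangular}, it is enough to find a conditional expectation of $\B$ onto $\D$, not necessarily normal. If $\D$ is injective, there is one by definition.

Let $\tau$ be a faithful normal semifinite trace on $\B$. Let $\J$ consist of those $x$ for which the spectral projection of $|x|$ for $(\varepsilon,\infty)$ has finite trace for every $\varepsilon>0$. This is a norm closed, weak$^*$ dense ideal of $\B$. Write $\J^{**}=z\B^{**}$, where $z$ is a central projection of $\B^{**}$.

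By Lemma \ref{permanence}(2) there is $c\in\A^{**}$ with $\re c=z$. Since $z$ is central, $c$ is normal. Its spectrum lies in the two segments $i[-K,K]$ and $1+i[-K,K]$. By Runge's theorem, $z$ is a norm limit of polynomials in $c$. Thus $z\in\A^{**}$, and $z\in\D^{**}$ by Lemma \ref{permanence}(3).

The map $\D/(\D\cap\J)\to\B/\J$ is isometric, and so is its second adjoint. Since $z$ vanishes in $(\B/\J)^{**}$, we conclude that $z\in(\D\cap\J)^{**}$. The normal homomorphism $\B^{**}\to\B$ which extends the identity sends $z$ to $1$. Hence $1$ is in the weak$^*$ closure of $\D\cap\J$ in $\B$. Taking spectral projections of positive elements of $\D\cap\J$, we see that the projections of finite trace in $\D$ have supremum $1$. So the restriction of $\tau$ to $\D$ is semifinite. There is then a $\tau$-preserving conditional expectation of $\B$ onto $\D$, by \cite[Proposition V.2.36]{Ta}.
\end{proof}

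We can now state and prove the main theorem.

\begin{theorem}\label{main}
Let $\A$ be a closed unital subalgebra of a separable unital $C^*$-algebra $\B$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\A$ has factorization in $\B$.
\item[(ii)] $\A+\A^*=\B$.
\end{enumerate}
If they hold, there is $N$ with the following property. For every unital representation $\pi$ such that $\pi(\B)''$ is semifinite, and in particular for every irreducible one, the weak$^*$ closure of $\pi(\A)$ is block upper triangular in $\pi(\B)''$ with $N$ blocks.

If $\B$ is of type I, or if $\A\cap\A^*$ is nuclear, then (i) and (ii) are also equivalent to the following.
\begin{enumerate}
\item[(iii)] There are projections $0=p_0\leq\ldots\leq p_N=1$ in $\B^{**}$ such that
$$\A^{**}=\{x\in\B^{**}:xp_j=p_jxp_j\text{ for all }j\}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is given by Lemmas \ref{effros} and \ref{graves}. Assume (ii), and let $\A$ fill $\B$ with constant $K$. The statement about representations follows from Lemma \ref{permanence}(2) and Theorem \ref{vN}, with $N=N(K)$.

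If $\B$ is of type I, then $\B^{**}$ is of type I, hence semifinite. If $\D$ is nuclear, then $\D^{**}$ is injective \cite{CE}, and it is the diagonal of $\A^{**}$ by Lemma \ref{permanence}(3). In both cases Theorem \ref{vN} applies to $\A^{**}\subseteq\B^{**}$ and gives (iii).

Finally, assume (iii). Every selfadjoint element of $\B^{**}$ is then the real part of an element of $\A^{**}$. So the real linear map $\re$ from $\A$ to the selfadjoint part of $\B$ has a surjective second adjoint. Its first adjoint is therefore bounded below, and the map itself is onto. This is (ii).
\end{proof}

Separability was used only to pass from (i) to (ii). It cannot be omitted there, as $H^\infty\subset L^\infty(\mathbb{T})$ shows. For $\B=M_n(\mathbb{C})$ the theorem is the one proved in \cite{Ju}. For commutative $\B$ the projections $p_j$ are central, so (iii) means that $\A=\B$, and we recover the theorems of \cite{Go} and \cite{HW}. The following corollary shows how far Gorin's theorem extends.

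\begin{corollary}
Let $\B$ be a separable unital $C^*$-algebra.
\begin{enumerate}
\item $\B$ contains a proper subalgebra with factorization if and only if $\B$ is not commutative.
\item If $\B$ contains a subalgebra with factorization whose diagonal is commutative, then the irreducible representations of $\B$ have bounded finite dimension. In particular, an infinite dimensional simple $\B$ has no such subalgebra.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The commutative case was noted above. Otherwise, let $\pi$ be an irreducible representation of dimension at least two and let $\xi$ be a unit vector. The subalgebra $\A=\{a\in\B:\pi(a)\xi\in\mathbb{C}\xi\}$ is proper. Given $b\in\B$, let $\eta$ be the component of $\pi(b)\xi$ orthogonal to $\xi$. By Kadison's transitivity theorem there are selfadjoint $h,k\in\B$ with $\pi(h)\xi=\eta$ and $\pi(k)\xi=-i\eta$. For $c=(h+ik)/2$ we have $\pi(c)\xi=\eta$ and $\pi(c^*)\xi=0$. So $b-c$ and $c^*$ lie in $\A$. Hence $\A+\A^*=\B$, and $\A$ has factorization.

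(2) A commutative diagonal is nuclear, so (iii) holds. Each corner $(p_j-p_{j-1})\B^{**}(p_j-p_{j-1})$ is contained in the diagonal $\D^{**}$, which is commutative. Thus the unit of $\B^{**}$ is a sum of $N$ abelian projections, and every irreducible representation of $\B$ has dimension at most $N$.
\end{proof}

\end{document}
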